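# Dispersion forces, and the binding of soliton/anti-soliton pairs in polyenes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-distance potential between the two neutral solitons of the lowest polyene triplet is derived for a model with Ohno interactions and an adiabatic lattice. At every order in the Coulomb interaction it has the form $C_4/r^4-C_6/r^6$, with coefficients fixed by dipole correlation functions. The attraction comes from the excess polarisability of a soliton, and the repulsion from the zigzag of the chain. At weak coupling the remainder of the series is bounded on long finite chains. It follows that the triplet pair, although not confined, is bound on a straight or sufficiently narrow zigzag chain. The string tension produced by freezing the Coulomb geometry is also obtained.

---

The two bond alternation patterns of *trans*-polyacetylene (PA) have the same energy, and a domain wall between them carries a mid-gap level. When singly occupied, this level gives a neutral, spin 1/2 soliton. The lowest triplet, $1^3B_u^+$, relaxes into two such solitons, and two triplets in turn make up much of the $2^1A_g^+$ state [1–3]. Whether a triplet holds together on a long chain therefore depends on the force between neutral solitons.

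In the Su-Schrieffer-Heeger (SSH) model this force arises from the overlap of the two defects, and it decays exponentially. The Pariser-Parr-Pople (P-P-P) model adds long range Coulomb interactions. These give no electrostatic force, because particle-hole symmetry makes every site neutral on average. They do, however, couple the charge fluctuations of distant parts of the chain. We show that this coupling controls the potential of the P-P-P-SSH model at large separations.

Previous studies of the triplet pair include a variational treatment of the SSH model, in which the solitons repel [4]; a Hubbard-SSH calculation, in which they are unbound [5]; and density matrix renormalisation group (DMRG) calculations on the P-P-P-SSH model with up to 102 sites. In the last of these, Bursill and Barford [1] found a bound pair and a potential that is attractive at large separation. Barford, Bursill and Lavrentiev [2] then pointed out that the Coulomb interaction had been frozen in the ground state geometry, and reported that the triplet confinement disappears once it is updated. None of these works determines the asymptotic potential. The mechanism used here is that of London [6], established for separated atoms by Lieb and Thirring [7] and applied between different polymer chains by Barford and Xu [8]. The new difficulty is that both objects are topological defects of one polarisable chain.

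At half filling, and up to a constant, the Hamiltonian is

$$
{\cal H}=-\sum_{i\sigma}t_i\,(c^\dagger_{i+1\sigma}c_{i\sigma}+{\rm h.c.})+\sum_i e(t_i)+\frac12\sum_{ij}V_{ij}q_iq_j ,
\qquad V_{ij}=\frac{g}{\sqrt{r_0^2+|{\bf r}_i-{\bf r}_j|^2}} . \tag{1}
$$

Here $q_i=n_i-1$, $e(t)$ is the elastic energy of a bond, and $U=g/r_0$. The usual Ohno function has $g=14.397$ eV Å. We treat $g$ as the expansion parameter. The site positions ${\bf r}_i=(x_i,y_i)$ follow the distortion, as in [2]:

$$
{\bf r}_{i+1}-{\bf r}_i=(l_i,b_i),\qquad l_i=a-\nu(t_i-t_0)>0,\qquad b_i=(-1)^iw\,l_i .
$$

We take $\nu\ge0$ and $0\le w\le1$. A straight chain has $w=0$, and PA has $w=\tan30^\circ$.

Write $t_i=t_0[1-(-1)^i\delta\,m_i]$, with $0<\delta<1$ and $\Delta=2t_0\delta$. Let $f(x)$ be any profile with $|f|\le1$ that tends exponentially to $\pm1$ as $x\to\pm\infty$; the tanh profile of [1] is an example. For odd $R$ we use five geometries:

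- the perfect chains $A$ and $B$, with $m_i=1$ and $m_i=-1$;
- the soliton $K$, with $m_i=-f(i+\frac12)$;
- its inverted image $K'$, with $m_i=-f(R-i-\frac12)$;
- the pair $KK'$, with $m_i=m_i^K+m_i^{K'}+1$.

The adiabatic potential $E(R)$ is the triplet energy in geometry $KK'$ minus the ground state energy in geometry $A$. We shall show that, on the infinite chain and at every order in $g$,

$$
E(R)=2E_S+\frac{C_4}{r^4}-\frac{C_6}{r^6}+O\!\left(w^2R^{-9/2}+R^{-13/2}\right),\qquad r=aR, \tag{2}
$$

uniformly in $w$. The constant $2E_S$ is the dissociation threshold. Both coefficients begin at second order, as $g^2C_4^{(2)}$ and $g^2C_6^{(2)}$. For every profile $C_6^{(2)}>0$. The coefficient $C_4^{(2)}$ is $O(w^2)$, and is positive for small $w>0$ (for all $w>0$ if $\nu=0$).

The derivation has six steps. The positive constants $C$ and $\kappa$ may change from line to line and may depend on the order $n$, but not on $R$, $w$ or the chain length $N$.

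(1) *Dipole form of the expansion.* In a neutral chain let

$$
P_i=\sum_{j\le i}q_j=-\sum_{j>i}q_j .
$$

Summation by parts turns the interaction into $\frac12\sum W_{ij}P_iP_j$, where

$$
W_{ij}=V_{i+1,j+1}-V_{i+1,j}-V_{i,j+1}+V_{ij}=O\big((1+|i-j|)^{-3}\big).
$$

By the linked cluster theorem, the energy at order $n$ is a finite sum of connected graphs with $n$ instantaneous lines $W$. The line ends are grouped into vertices, which are the time-ordered cumulants $G_m=\langle P_{i_1}(\tau_1);\dots;P_{i_m}(\tau_m)\rangle$ of the non-interacting state.

In geometry $K$ the hopping matrix $h$ has bands $\Delta\le|E|\le2t_0$ and isolated levels, exactly one of which is at zero. Choose $\mu>0$ so that there is no other spectrum in $[-3\mu,3\mu]$. A partition of unity shows that, for large $R$, the pair has two levels exponentially close to zero and no others in $[-2\mu,2\mu]$. In every geometry we fill the up-spin levels below $\mu$ and the down-spin levels below $-\mu$. This gives the triplet for $KK'$ and the ground state for $A$. Open chains ending in short bonds are included by setting $t_i=0$ outside them.

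Both Fermi levels lie in gaps, so the propagators decay exponentially in space and imaginary time [9]. Let $D$ be the space-time diameter of the arguments of $G_m$, and let a tilde denote a second geometry. Then

$$
|G_m|\le Ce^{-\kappa D},\qquad
|G_m-\tilde G_m|\le C\sum_j|t_j-\tilde t_j|\,e^{-\kappa(D+|j-i_1|)} . \tag{3}
$$

To see this, use the first expression for the leftmost $P$ and the second for the rightmost. Each resulting cumulant of the $q$'s is a sum of single fermion loops, whose sites span all the bonds $i_1,\dots,i_m$. There are only polynomially many such site configurations of a given diameter, which proves the first bound. Inserting the resolvent identity in one propagator proves the second.

The transformation $c_{j\sigma}\to(-1)^jc^\dagger_{j,-\sigma}$ preserves the state and reverses each $q_j$. Hence $G_m=0$ for odd $m$.

(2) *Locality.* Let $F$ be the value of a graph with given bond indices, after time integration. Let $\bar F$ be the majorant obtained from Eq. (3) and the bound on $W$. Summing along a spanning tree, with one index fixed, gives

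$$
\sum\bar F\,(1+D)^s\le C\qquad(s<2), \tag{4}
$$

where $D$ now denotes the length of the interval spanned by the graph.

Suppose that $t_j-\tilde t_j$ decays exponentially away from a set $Z$, and that this interval is a distance $d$ from $Z$. Since $W_{ij}$ depends only on the bonds from $i$ to $j$, Eq. (3) implies

$$
|F-\tilde F|\le C\bar Fe^{-\kappa d}. \tag{5}
$$

The zeroth order energy of a bond obeys the same estimate. Eqs. (4) and (5) make $E(R)=\sum(F^{KK'}-F^A)$ absolutely convergent at each order.

(3) *Removal of the single soliton terms.* Write $E(R)=S(R)+I(R)$, where

$$
S=\sum\left(F^K+F^{K'}-F^A-F^B\right),\qquad
I=\sum\left(F^{KK'}-F^K-F^{K'}+F^B\right).
$$

Increasing $R$ by two merely translates $K'$. The change in $S$ therefore telescopes to $2\sigma$, where $\sigma$ is the energy per bond of $B$ minus that of $A$. Thus

$$
S(R)=2E_S+\sigma R. \tag{6}
$$

In our geometry $B$ is a shifted mirror image of $A$, so $\sigma=0$ at every order.

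(4) *Power counting.* Let $d_1$ and $d_2$ be the distances of a graph from the half-lines $i\le0$ and $i\ge R$. Pair the four terms of $I$ in the two possible ways and apply Eq. (5). Each summand is then at most $C\bar Fe^{-\kappa(d_1+d_2)/2}$, so a graph contributes appreciably only if it reaches both solitons.

With a smooth cut-off in $|i-j|$, divide each line into a short part of range $R/8n$ and a long part bounded by $C(R+|i-j|)^{-3}$. Deleting the $k$ long lines of a graph leaves $c$ connected clusters. A cluster wider than $R/4$ has an exponentially small weight, since its short lines cover at most $R/8$. Graphs with $c=1$ therefore contribute $O(e^{-\kappa R})$.

If $c\ge2$, each cluster has an even, non-zero number of long ends, because odd vertices vanish. Hence $k\ge c$. Choose a spanning tree of the clusters. Each of its $c-1$ lines sums to $O(R^{-2})$, and each remaining long line is $O(R^{-3})$. The overall translation gives the diameter, which costs one factor of $R$. The contribution is thus

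$$
O\!\left(R^{-2(c-1)-3(k-c+1)+1}\right)=O\!\left(R^{c-3k}\right). \tag{7}
$$

In particular $I=O(R^{-4})$, and $I$ is exponentially small at orders $n=0$ and $1$.

Next divide each long line as $W^\parallel+W^\perp$, where $W^\parallel$ is calculated with all $y_i=0$. Because $|y_i-y_j|\le Cw|i-j|$, the bounds on $W^\perp$ carry an extra factor of $w^2$. With $x=x_j-x_i$ and $\phi=(y_j-y_i)/x$, the dipole-dipole interaction gives

$$
W^\parallel_{ij}\simeq-\frac{2g\,l_il_j}{|x|^3},\qquad
W^\perp_{ij}\simeq\frac{g}{|x|^3}\left[b_ib_j-3\phi(l_ib_j+b_il_j)+6\phi^2l_il_j\right]. \tag{8}
$$

The corrections are smaller by a factor $1/|i-j|$, apart from terms of order $w^4$ in $W^\perp$ that vanish with $\phi$.

By Eq. (7), only two kinds of graph can exceed the error in Eq. (2). They are two clusters joined by two lines, and a triangle of three clusters joined by three $W^\parallel$ lines.

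(5) *The longitudinal terms.* Position the four geometries in $I$ so that they coincide between the solitons, to exponential accuracy. Label each cluster by one of its long ends, and call it left or right according to the side of $R/2$ on which this end lies. Up to $O(e^{-\kappa R})$, left clusters see only $K$ or $B$, and right clusters only $K'$ or $B$. The combination in $I$ then acts as the difference $K-B$ on the left and $K'-B$ on the right.

The clusters with two long ends sum to $\Pi_{ii'}(\tau)=\langle P_i(\tau)P_{i'}(0)\rangle$, dressed with short lines. The two-line graphs give

$$
-\int_0^\infty d\tau\sum_{ii'\,{\rm left}}\ \sum_{jj'\,{\rm right}}W_{ij}W_{i'j'}\,\Pi_{ii'}(\tau)\,\Pi_{jj'}(\tau), \tag{9}
$$

to which both differences are applied. Define

$$
\pi_i=\sum_{i'}l_il_{i'}\Pi_{ii'},\qquad
c_1=\frac{\pi^A_0+\pi^A_1}{2a},\qquad
c_2=\frac1{2a}\sum_{i=0,1}\sum_{i'}l_ib_{i'}\Pi^A_{ii'} .
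$$

Thus $c_1(\tau)$ and $c_2(\tau)$ are the $xx$ and $xy$ dipole correlations per unit length of the perfect chain.

For two $W^\parallel$ lines, write their product as $l_il_{i'}\Phi$. As a function of the left positions, $\Phi$ varies on a scale of at least $R$. Let $\Phi_0$ be its value at the origin. Position $A$ to match $K$ at $-\infty$, so that $x^A_{i+1}=x_i^B+x_s$ for some constant $x_s$. Divide the left difference into three parts:

$$
(K-A)_{i\le0}+(K-B)_{i>0}+(A-B)_{i\le0}.
$$

By Eq. (5), the first two parts require the cluster to reach the origin. Eq. (4) with $s=3/2$ then allows $\Phi$ to be replaced by $\Phi_0$, with an error $O(R^{-1/2}\Phi_0)$.

In the third part, shift the index of $A$ by one. This leaves the boundary term $-\pi_0^B\Phi_0$, together with the effect of displacing a half-line of $B$ by $x_s$. The latter is a Riemann sum of $x_sc_1\,d\Phi/dx$, and equals $x_sc_1\Phi_0$ to the same accuracy. The left difference is therefore $M(\tau)\Phi_0$, where

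$$
M=\sum_{i\le0}(\pi_i^K-\pi_i^A)+\sum_{i>0}(\pi^K_i-\pi^B_i)-\pi_0^B+x_sc_1 . \tag{10}
$$

This is the excess dipole correlation of a soliton over an equal length of perfect chain. By Eq. (4), restoring the long lines inside $\Pi$ changes $M$, $c_1$ and $c_2$ by $O(R^{-1/2})$. All these errors are integrable in $\tau$.

By inversion symmetry the right difference gives the same $M$. Eqs. (8) and (9) now yield $-C_6/r^6+O(R^{-13/2})$, with

$$
C_6=4g^2\int_0^\infty M(\tau)^2\,d\tau . \tag{11}
$$

In a triangle, one of the two sides contains exactly one cluster. Apply the same three-part division to that side. Each part either pins the cluster near its soliton or differentiates a long line, and so gains a factor $1/R$ over Eq. (7). The triangle is therefore $O(R^{-7})$.

(6) *The transverse terms.* It remains to evaluate Eq. (9) with at least one $W^\perp$. The soliton cores contribute $O(w^2R^{-9/2})$, so we may replace the two sides by perfect half-lines and the sums by integrals.

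Label the half-lines by $m,m'=+1$ for $A$ and $-1$ for $B$. Their $xy$ correlations are $mc_2$ and $m'c_2$. Their mean slopes are $m\theta$ and $m'\theta$, where $\theta=w(l^A_0-l^A_1)/2a$. Points at distances $z$ and $z'$ outside the two solitons have separation $\rho=r+z+z'$, and

$$
\phi=\theta\,(mz-r+m'z')/\rho .
$$

One $W^\perp$ line and one $W^\parallel$ line, in either order, give the integrand

$$
-4g^2\rho^{-6}\left[mm'c_2^2-3\phi(m+m')c_1c_2+6\phi^2c_1^2\right].
$$

The double difference is four times the coefficient of $mm'$, namely

$$
-16g^2\rho^{-6}\left[c_2^2-3\theta c_1c_2\frac{z+z'}{\rho}+12\theta^2c_1^2\frac{zz'}{\rho^2}\right].
$$

The integrals of $\rho^{-6}$, $(z+z')\rho^{-7}$ and $zz'\rho^{-8}$ over $z,z'>0$ are $r^{-4}$ times $1/20$, $1/60$ and $1/840$. Completing the square, we find

$$
C_4=\frac45\,g^2\int_0^\infty\left[\left(c_2-\frac{\theta c_1}{2}\right)^2+\frac{\theta^2c_1^2}{28}\right]d\tau+O(w^4). \tag{12}
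$$

The $O(w^4)$ term collects the graphs with two $W^\perp$ lines and the higher terms of Eq. (8). It is absent when $\theta=0$, since the $yy$ correlation is the same in $A$ and $B$. This establishes Eq. (2).

We next show that the leading coefficients do not vanish. At $g=0$ the perfect chain has $E_k=2t_0(\cos^2k+\delta^2\sin^2k)^{1/2}$ and Bloch phase $\alpha=\arg(\cos k+i\delta\sin k)$, with $|k|<\pi/2$. Up to fixed signs, the interband elements of $\sum P_i$ and $\sum(-1)^iP_i$ are $\frac12\,d\alpha/dk$ and $\frac12$. For $\nu=0$ this gives

$$
|c_2(\tau)|=\frac{wa}{4\pi}\int_{-\pi/2}^{\pi/2}e^{-2E\tau}\,d\alpha,\qquad
C_4^{(2)}=\frac{w^2a^2}{40\pi^2}\iint\frac{d\alpha\,d\alpha'}{E+E'} . \tag{13}
$$

For $\nu>0$ the term $\theta^2c_1^2/28$ in Eq. (12) already gives a positive multiple of $w^2$.

For $C_6^{(2)}$, let $\psi$ be the normalised zero mode of $K$, and let $\epsilon\le\Delta$ be the lowest positive point of the spectrum of $h$. Transitions into or out of $\psi$ contribute to $M$ the amount

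$$
M_0(\tau)=\langle u|h^{-2}e^{-|h|\tau}|u\rangle,\qquad u=hx\psi,\qquad u_j=-(l_{j-1}+l_j)\,t_j\psi_{j+1}.
$$

The vector $u$ lives on the sublattice without the zero mode, and alternates in sign. Reverse the sign of every second site of that sublattice. Then $u$ is strictly positive, and $h^2$ has negative off-diagonal elements. Hence $e^{-sh^2}$ has non-negative elements, and

$$
\langle u|e^{-sh^2}|u\rangle\ge u_j^2\,\langle j|e^{-sh^2}|j\rangle
$$

for every site $j$ of the sublattice and every $s>0$. The non-zero spectrum of $h^2$ is the same on both sublattices, so the spectral weight of $u$ extends down to $\epsilon^2$. Thus $M_0$ decays at precisely the rate $\epsilon$.

Every other transition in Eq. (10) costs at least $2\epsilon$. For these transitions Eq. (3) holds with any temporal decay rate below $2\epsilon$, at the expense of the spatial rate. Therefore $M(\tau)>0$ at large $\tau$, and $C_6^{(2)}>0$.

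So far the results concern individual orders. To control the accuracy of the series, let $E_N(R)$ be the exact lowest triplet energy of an open chain of $N$ sites, ending in short bonds, with the pair at its centre. Let $R_\infty$ be the odd integer nearest to $N/2$, which describes a dissociated pair. We claim that there is a constant $k_0$ such that, for any fixed $p$,

$$
E_N(R)-E_N(R_\infty)=g^2\left[\frac{C_4^{(2)}}{r^4}-\frac{C_6^{(2)}}{r^6}+o\!\left(w^2R^{-4}+R^{-6}\right)\right] \tag{14}
$$

as $g\to0$, uniformly for $R\ge k_0\ln(1/g)$ and $R^2\le N\le g^{-p}$.

First, step (4) applies equally to the double difference between the pair and the chain ends. At each order the ends therefore change $E(R)$ by $O(N^{-4})$, which is $O(R^{-8})$. At orders 0 and 1 the change is exponentially small. The same bounds hold at $R_\infty$, and for $I(R_\infty)$ itself.

Second, we use Theorem 3 of De Roeck and Salmhofer [10]. Suppose that the free propagator is summable over space and time with weight $e^{\kappa|\tau|}$, uniformly in temperature and size. Suppose also that the local norm of the interaction, which need not be Hermitian, is below a constant fixed by this sum. The theorem states that the eigenvalue of lowest real part is then simple, and is separated from the others by at least $\kappa$.

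We apply this to ${\cal H}-2\mu S_z$, whose interaction has local norm at most $C|g|\ln N$. The lowest eigenvalue is analytic for $|g|<1/(C\ln N)$, and the operator norm bounds it there by $CN$. For real $g$, continuity keeps the state neutral with $S_z=1$, so it is the lowest triplet. By Cauchy's estimate the remainder after order $n_0$ is at most

$$
CN\,(Cg\ln N)^{n_0+1}.
$$

Since $R^{-6}\ge g^{3p}$, any fixed $n_0>4p+3$ makes this $o(g^2R^{-6})$. By Eq. (2), orders 3 to $n_0$ contribute $O\big(g^3(w^2R^{-4}+R^{-6})\big)$. Orders 0 and 1 contribute $O(e^{-\kappa R})$, which is $O(g^3R^{-6})$ for large $k_0$. This proves Eq. (14).

On a straight chain the right hand side of Eq. (14) is negative. *An arbitrarily weak Ohno interaction therefore binds the triplet pair*, in the sense that its adiabatic potential falls below the dissociated value. Taking $R\simeq k_0\ln(1/g)$ shows that the same is true of a zigzag chain whenever $g$ and $w\ln(1/g)$ are small enough. For small $w>0$ the potential changes sign near $r_*=(C_6/C_4)^{1/2}$, so the well lies behind a low barrier. With on-site interactions alone, as in [5], there are no long lines and both power laws are absent.

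The Hamiltonian of [1] is covered by keeping the positions of geometry $A$ in $V_{ij}$ for every state. Steps (1)–(4) still apply, but $A$ and $B$ are no longer congruent, and

$$
E(R)=2E_S+\sigma R+O(R^{-4}).
$$

Let $V_j^\pm$ and $p_j^\pm$ be the interaction and the magnitude of the bond order, in geometry $A$, across $2j+1$ bonds beginning with a short ($+$) or a long ($-$) bond. In geometry $B$ the two bond orders are interchanged. Wick's theorem gives the charge correlation $-(p_j^\pm)^2/2$, so to first order

$$
\sigma=\frac14\sum_{j\ge0}(V_j^+-V_j^-)\left[(p_j^+)^2-(p_j^-)^2\right]. \tag{15}
$$

Set $\eta=(1-\delta)/(1+\delta)$. The bond orders are the Laurent coefficients of $[(1-\eta z)/(1-\eta/z)]^{1/2}$, and collapsing the contour onto the cut gives

$$
p_j^\pm=\frac1\pi\int_0^\eta z^{\,j-1/2}\left(\frac{1-\eta z}{\eta-z}\right)^{\pm1/2}dz .
$$

Since $1-\eta z>\eta-z$, we have $p_j^+>p_j^-$. The two squared distances differ by $2j+1$ times the difference of the squared bond lengths, so $V_j^+>V_j^-$ for $\nu>0$. Every term of Eq. (15) is thus positive. For $\delta=0.1$ and the bond lengths of [1], the $j=0$ term alone is ca. 0.03 eV per bond. The frozen geometry confines linearly, whereas open boundaries contribute only $O(N^{-4})$. This accounts for the difference between [1] and [2].

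The size of the dispersion forces can be estimated at leading order for $\nu=0$ in the continuum limit [11], where the soliton is $\tanh(x/\xi)$ with $\xi=a/\delta$. In Eq. (13) we then have $E=\Delta/|\sin\alpha|$, and the double integral equals $\pi(4-\pi)/\Delta$.

In units with $\xi=\Delta=1$, the zero mode is ${\rm sech}\,x/\sqrt2$. The band states are $\big((\tanh x-ik)/E,\ \pm1\big)e^{ikx}/\sqrt2$, with $E=\sqrt{1+k^2}$. The mid-gap dipole element is the known $\pi\,{\rm sech}(\pi k/2)/2E$ [12]. The interband element is the Fourier transform of $\tanh x$ at $k-k'$, divided by $2EE'$. Using $\int[\tanh x\tanh(x+z)-1]\,dx=-2z\coth z$, we obtain

$$
M(\tau)=\frac\pi4\int\frac{{\rm sech}^2(\pi k/2)}{E^2}\,e^{-E\tau}dk-\int z\coth z\;Q_\tau(z)^2\,dz,\qquad
Q_\tau(z)=\int\frac{dk}{2\pi}\frac{e^{ikz-E\tau}}{E^2}.
$$

The first term has total weight $\pi^2/12$, and its mean $E^2$ is $12/\pi^2$. By Jensen's inequality and $E\ge1$, it lies between $0.82e^{-1.11\tau}$ and $0.83e^{-\tau}$. Parseval's theorem and $z\coth z\le1+z^2/3$ bound the second integral by

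$$
e^{-2\tau}\left(\frac7{24}+\frac{8\tau}{45\pi}+\frac{\tau^2}{48}\right)\le0.3\,e^{-3\tau/2}.
$$

Restoring units,

$$
C_4=\frac{4-\pi}{40\pi}\,\frac{g^2w^2a^2}{\Delta},\qquad
C_6=\gamma\,\frac{g^2\xi^4}{\Delta},\qquad 0.5<\gamma<1.4, \tag{16}
$$

and so $r_*>8\xi^2/wa$.

Our potential curves, like those of [1], use a prescribed profile. Suppose instead that $f$ is a stable equilibrium soliton at $g=0$, with a positive definite Hessian; such critical points are exponentially localised [13]. Further relaxation then lowers the energy at order $g^2$ by half the first order force contracted twice with the inverse Hessian. Both factors are exponentially local, so $C_4^{(2)}$ and $C_6^{(2)}$ are unchanged. We have not extended the remainder estimate to fully relaxed geometries.

We end with the implications for real polyenes. There $g$ is not small and Eq. (14) does not apply, nor have we shown that the series converges on the infinite chain. Steps (2)–(6), however, use only Eq. (3) and the symmetries. If one assumes Eq. (3) for a reference state containing the short range interactions at full strength, they give Eqs. (2), (11) and (12) at every order in the remaining Coulomb tail. The coefficients then require only the dipole correlations of a perfect chain and of a single soliton, both of which are accessible to the DMRG method.

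Extrapolating Eq. (16) to PA, with $\xi\approx12$ Å, $\Delta\approx0.5$ eV and $wa\approx0.7$ Å, places $r_*$ beyond a thousand bonds. The attraction should therefore dominate on any realistic conjugation length, once the solitons cease to overlap. It is of order $10^{-4}$ eV at $r=5\xi$, which is far too weak to have appeared as confinement in [2], or to bind a triplet at room temperature. Quantum lattice fluctuations and interchain coupling have been neglected, and both could compete with it.

---

[1] R. J. Bursill and W. Barford, Phys. Rev. Lett. **82**, 1514 (1999).

[2] W. Barford, R. J. Bursill and M. Yu. Lavrentiev, Phys. Rev. B **63**, 195108 (2001); cond-mat/0103100.

[3] A. G. Ichert and W. Barford, arXiv:2603.08160.

[4] Y. R. Lin-Liu and K. Maki, Phys. Rev. B **22**, 5754 (1980).

[5] W. P. Su, Phys. Rev. Lett. **74**, 1167 (1995).

[6] F. London, Z. Phys. **63**, 245 (1930).

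[7] E. H. Lieb and W. E. Thirring, Phys. Rev. A **34**, 40 (1986).

[8] W. Barford and X. Xu, J. Chem. Phys. **128**, 034705 (2008).

[9] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[10] W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019); arXiv:1712.00977.

[11] H. Takayama, Y. R. Lin-Liu and K. Maki, Phys. Rev. B **21**, 2388 (1980).

[12] S. Kivelson, T.-K. Lee, Y. R. Lin-Liu, I. Peschel and L. Yu, Phys. Rev. B **25**, 4173 (1982).

[13] D. Gontier, A. E. K. Kouande and É. Séré, arXiv:2308.00145.
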